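\documentclass{article}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oline}{\overline}
\newcommand{\ceX}{\fX_{\textup{c-ex}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{A short proof of Roger's conjecture on exact divergence-free vector fields}
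\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the Lichnerowicz extension of the Lie algebra of exact divergence-free vector fields is universal in dimension at least three. This was conjectured by Roger and first proved by Janssens, Ryvkin and Vizman. Our proof uses one non-resonant linear vector field to write down an explicit primitive for every continuous 2-cocycle. The formula is valid for coefficients in any locally convex space, so that the completeness and finite-dimensionality assumptions of the earlier results can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu$ be a volume form on a manifold $M$ of dimension $n\geq 3$. The vector fields that preserve $\mu$ form a Lie algebra from Cartan's classical list \cite{Cartan}. Its commutator ideal, studied by Lichnerowicz \cite{Lich}, is the Lie algebra $\fX_{\ex}(M,\mu)$ of \emph{exact} divergence-free vector fields. These are the fields $X_\alpha$ defined by $\iota_{X_\alpha}\mu=d\alpha$ for some \emph{potential} $\alpha\in\Omega^{n-2}(M)$.

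Keeping track of the potential up to exact forms gives the Lichnerowicz central extension
\begin{equation}\label{eq:ext}
H^{n-2}_{\dR}(M)\longrightarrow \Omega^{n-2}(M)/d\Omega^{n-3}(M)\longrightarrow \fX_{\ex}(M,\mu),
\end{equation}
with bracket $[\oline\alpha,\oline\beta]=\oline{\iota_{X_\alpha}\iota_{X_\beta}\mu}$, see also \cite{Ismagilov}. For the Lie algebra $\ceX(M,\mu)$ of fields that have a compactly supported potential, the same construction gives
\begin{equation}\label{eq:extc}
H^{n-2}_{c,\dR}(M)\longrightarrow \Omega_c^{n-2}(M)/d\Omega_c^{n-3}(M)\longrightarrow \ceX(M,\mu).
\end{equation}
Roger \cite{Roger} conjectured that \eqref{eq:ext} is universal. Janssens, Ryvkin and Vizman \cite{JRV} proved this for linearly split extensions by complete locally convex spaces. They also proved that \eqref{eq:extc} is universal for linearly split extensions by finite-dimensional spaces.

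We prove both results by a single elementary argument. It shows that \eqref{eq:ext} and \eqref{eq:extc} are universal for every locally convex central extension whose projection is an open map, and in particular for every linearly split one (Theorem~\ref{thm:universal}).

A standard way to trivialise cocycles on Lie algebras of vector fields is to use the grading by the Euler field \cite{Fuks}, but this field does not preserve volume. We replace it by $E=\sum_i\lambda_ix_i\partial_i$, where the only rational linear relations between the $\lambda_i$ are the multiples of $\sum_i\lambda_i=0$. On $(n-2)$-forms, the operator
\[
A=L_E-\sum_i\lambda_i\,L_{\partial_i}\circ x_i
\]
is a constant invertible diagonal matrix. Applying this identity to $A^{-1}\beta$ writes any $(n-2)$-form $\beta$ as a sum of $n+1$ brackets, with entries that depend linearly and continuously on $\beta$. So there is only one candidate for the primitive of a cocycle, and it is visibly continuous. A commutator computation and a comparison of eigenvalues show that this candidate works.

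The proof in \cite{JRV} uses Peetre's theorem, three variants of the Poincar\'e lemma (with parameters, for differential operators, and for currents), Whitehead's lemma, and the decomposition of tensor representations of $\mathfrak{sl}(n,\R)$. It then glues local primitives, controls the support of the result, and passes to vector-valued cocycles by a theorem of Neeb \cite{Neeb}. None of these steps is needed here. Beyond the usual calculus of differential forms, we use the Weierstrass approximation theorem and the existence of a finite atlas.

Several ideas are taken from earlier work. From \cite{JRV} we keep the Leibniz bracket on potentials, the use of covering dimension, and the induction on polynomial degree. Corollary~\ref{cor:perfect} and Lemma~\ref{lem:squares} are results of \cite{JRV}, for which we give shorter proofs. The deduction of locality from perfectness is found in \cite{JV,JN,JRV}. For contact vector fields, there is an explicit commutator formula due to Omori \cite{Omori}, see \cite[Lemma 4.1]{FHJV}, and density of polynomials is used in \cite{FHJV} as it is here. Generating divergence-free fields by shears goes back to Anders\'en \cite{Andersen}, and the version with potentials to Kaliman and Kutzschebauch \cite{KK}. What we add is the use of the non-resonant field, the resulting formula for the primitive, and the identity \eqref{eq:commutator} for the symmetric part of the bracket.

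The sections are organised in the following way.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation that covers \eqref{eq:ext} and \eqref{eq:extc} at the same time.
\item Section~\ref{sec:perfect} writes $(n-2)$-forms in terms of brackets, and compactly supported $(n-3)$-forms in terms of a symmetric pairing.
\item Section~\ref{sec:closed} constructs the primitive of a cocycle, first in a chart and then on $M$.
\item Section~\ref{sec:universal} deduces universality and computes $H^2(\fX_{\ex}(M,\mu),\R)$.
\end{itemize}

\section{The Leibniz algebra of potentials}\label{sec:prelim}

Throughout, $M$ is a second countable smooth manifold without boundary, of dimension $n\geq3$, with a volume form $\mu$. It need not be compact or connected. Locally convex spaces are real and Hausdorff, and ``near $K$'' means ``on an open neighbourhood of $K$''.

\subsection{The bracket}

For $\sigma\in\Omega^{n-1}(M)$, let $\sigma^\sharp$ be the vector field with $\iota_{\sigma^\sharp}\mu=\sigma$. Thus $X_\alpha=(d\alpha)^\sharp$. If $X$ and $Y$ are divergence-free, then Cartan's formulas give
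\begin{equation}\label{eq:cartan}
\iota_{[X,Y]}\mu=L_X\iota_Y\mu=d\,\iota_X\iota_Y\mu .
\end{equation}
For $\alpha,\beta\in\Omega^{n-2}(M)$ we put
\begin{equation}\label{eq:bracket}
[\alpha,\beta]:=L_{X_\alpha}\beta=\iota_{X_\alpha}\iota_{X_\beta}\mu+d\,\iota_{X_\alpha}\beta .
\end{equation}
Then $X_{[\alpha,\beta]}=[X_\alpha,X_\beta]$ by \eqref{eq:cartan}, which implies the Leibniz identity
$[[\alpha,\beta],\gamma]=[\alpha,[\beta,\gamma]]-[\beta,[\alpha,\gamma]]$. The symmetric part of the bracket is
\begin{equation}\label{eq:sym}
[\alpha,\beta]+[\beta,\alpha]=d\,s(\alpha,\beta),\qquad\text{where}\quad s(\alpha,\beta):=\iota_{X_\alpha}\beta+\iota_{X_\beta}\alpha .
\end{equation}

\subsection{Supports and topologies}

The symbols $\fL$, $\fB$ and $\fg$ refer to either row of the following table.
\[
\begin{array}{l|ccc}
 & \fL & \fB & \fg\\ \hline
\text{arbitrary supports}\rule{0pt}{2.6ex} & \Omega^{n-2}(M) & d\Omega^{n-3}(M) & \fX_{\ex}(M,\mu)\\[2pt]
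\text{compact supports} & \Omega_c^{n-2}(M) & d\Omega_c^{n-3}(M) & \ceX(M,\mu)
\end{array}
\]
In the first row, $\fL$ and $\fg$ carry the topology of locally uniform convergence of all derivatives. In the second row, they carry the locally convex inductive limit topology over the compact supports. In both cases $\Omega^{n-2}_c(M)$ is dense in $\fL$.

By Poincar\'e duality, $\fB$ is the common kernel of the functionals $\alpha\mapsto\int_M\sigma\wedge\alpha$, where $\sigma$ runs over the closed 2-forms (with compact support in the first row, with arbitrary support in the second). So $\fB$ is closed in $\fL$. By \eqref{eq:bracket} and \eqref{eq:sym}, the bracket descends to a Lie bracket on the locally convex space $\hg:=\fL/\fB$. The continuous homomorphism
\[
q\colon\hg\to\fg,\qquad q(\oline\alpha)=X_\alpha,
\]
is the central extension \eqref{eq:ext} or \eqref{eq:extc}, respectively.

\section{Perfectness and the symmetric pairing}\label{sec:perfect}

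We call a chart \emph{unimodular} if $\mu=dx_1\wedge\dots\wedge dx_n$ on its domain. Domains of charts are allowed to be disconnected.

\begin{Lemma}\label{lem:atlas}
The manifold $M$ is covered by finitely many unimodular charts.
\end{Lemma}

\begin{proof}
If $\mu=f\,dy_1\wedge\dots\wedge dy_n$ near a point, then replacing $y_1$ by an antiderivative of $f$ with respect to $y_1$ gives a unimodular chart near that point. So $M$ is covered by unimodular charts with image in the unit ball. Every open cover of a manifold has an open refinement that consists of finitely many countable families of pairwise disjoint sets (\cite[Chapter I, \S1]{GHV}, see also \cite{Ostrand}). Translate the coordinates on the members of one such family so that their images become disjoint. This gives a unimodular chart on their union.
\end{proof}

\subsection{A non-resonant vector field}

Fix real numbers $\lambda_1,\dots,\lambda_{n-1}$ that are linearly independent over $\mathbb{Q}$, and let $\lambda_n=-(\lambda_1+\dots+\lambda_{n-1})$. For $m\in\Z^n$ we have $\lambda\cdot m=\sum_{i<n}(m_i-m_n)\lambda_i$, so
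\begin{equation}\label{eq:nonres}
\lambda\cdot m=0\quad\Longleftrightarrow\quad m_1=\dots=m_n .
\end{equation}
We write $e_1,\dots,e_n$ for the standard basis of $\Z^n$.

On a unimodular chart $U$, let $E:=\sum_i\lambda_ix_i\partial_i$. A divergence-free vector field with polynomial coefficients has a potential on $\R^n$, hence on $U$. In particular, $E$ and the $\partial_i$ belong to $\fX_{\ex}(U,\mu)$.

The forms $\mu_{kl}:=\iota_{\partial_k}\iota_{\partial_l}\mu$ with $k<l$ are a frame of $\Lambda^{n-2}T^*U$. Since $L_E\,dx_i=\lambda_i\,dx_i$ and $\sum_i\lambda_i=0$, we have $L_E\mu_{kl}=-(\lambda_k+\lambda_l)\mu_{kl}$. Let $A$ be the bundle endomorphism defined by
\[
A\mu_{kl}:=-(\lambda_k+\lambda_l)\mu_{kl}.
\]
As $n\geq3$, the entries of $e_k+e_l$ are not all equal. So $A$ is invertible by \eqref{eq:nonres}.

We abbreviate $L_i:=L_{\partial_i}$, regard $x_i$ as a multiplication operator on $\Omega^{n-2}(U)$, and denote composition by juxtaposition. The product rule gives $L_jx_i-x_iL_j=\delta_{ij}$ and $L_E=A+\sum_i\lambda_ix_iL_i$. Using $\sum_i\lambda_i=0$ once more, we obtain
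\begin{equation}\label{eq:key}
L_E=A+\sum_{i=1}^n\lambda_iL_ix_i .
\end{equation}

\subsection{Perfectness}

\begin{Proposition}\label{prop:decomp}
There are finitely many forms $\zeta_r\in\Omega^{n-2}(M)$ and smooth bundle endomorphisms $T_r$ of $\Lambda^{n-2}T^*M$ such that
\begin{equation}\label{eq:decomp}
\beta=\sum_r[\zeta_r,T_r\beta]\qquad\text{for all }\beta\in\Omega^{n-2}(M).
\end{equation}
\end{Proposition}

\begin{proof}
Take a partition of unity subordinate to the finite atlas of Lemma~\ref{lem:atlas}, with one function $\rho$ for each chart $U$. Applying \eqref{eq:key} to $\rho A^{-1}\beta$ gives
\[
\rho\beta=L_E(\rho A^{-1}\beta)+\sum_iL_{\partial_i}(-\lambda_ix_i\rho A^{-1}\beta).
\]
The endomorphisms $\rho A^{-1}$ and $-\lambda_ix_i\rho A^{-1}$ extend by zero to $M$. So do potentials of $E$ and $\partial_i$, once they are multiplied by a function on $M$ that is supported in $U$ and equal to $1$ near $\supp(\rho)$. This writes $\rho\beta$ as a sum of $n+1$ terms of the required form. Now sum over the charts.
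\end{proof}

\begin{Corollary}\label{cor:perfect}
The algebra $\Omega^{n-2}(M)$ is perfect, that is, spanned by brackets of its elements. So is $\Omega_c^{n-2}(W)$ for every open $W\subseteq M$. In particular, $\hg$ is perfect.
\end{Corollary}

\begin{proof}
The first claim is immediate from \eqref{eq:decomp}. For $\beta\in\Omega^{n-2}_c(W)$, replace $\zeta_r$ by $\chi\zeta_r$, where $\chi\in C_c^\infty(W)$ equals $1$ near $\supp(\beta)$.
\end{proof}

\subsection{The symmetric pairing}

\begin{Lemma}\label{lem:squares}
The space $\Omega^{n-3}_c(M)$ is spanned by the forms $s(\alpha,\beta)$ with $\alpha,\beta\in\Omega^{n-2}_c(M)$.
\end{Lemma}

\begin{proof}
For a smooth function $h$ we have $X_{h\alpha}=hX_\alpha+(dh\wedge\alpha)^\sharp$, and therefore
\begin{equation}\label{eq:commutator}
s(h\alpha,\beta)-s(\alpha,h\beta)=\iota_{(dh\wedge\alpha)^\sharp}\beta-\iota_{(dh\wedge\beta)^\sharp}\alpha .
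\end{equation}
By a partition of unity, it suffices to obtain the forms $f\tau$, where $f$ has compact support in a unimodular chart $U$ and $\tau$ is a wedge product of $n-3$ distinct coordinate differentials ($\tau=1$ if $n=3$). Name the other three coordinates $x,y,z$ in such a way that $\mu=dx\wedge dy\wedge dz\wedge\tau$. Choose $\chi\in C^\infty_c(U)$ with $\chi f=f$, and take
\[
h=x,\qquad \alpha=\chi\,dy\wedge\tau,\qquad\beta=f\,dz\wedge\tau .
\]
Then $(dh\wedge\alpha)^\sharp=\chi\partial_z$ and $(dh\wedge\beta)^\sharp=-f\partial_y$. So the right-hand side of \eqref{eq:commutator} equals $2f\tau$.
\end{proof}

\section{The Lichnerowicz extension is centrally closed}\label{sec:closed}

Let $V$ be any locally convex space.

\begin{Definition}
A \emph{cocycle on $\fL$} is a continuous skew-symmetric bilinear map $\psi\colon\fL\times\fL\to V$ with
\begin{equation}\label{eq:cocycle}
\psi([\alpha,\beta],\gamma)=\psi(\alpha,[\beta,\gamma])-\psi(\beta,[\alpha,\gamma]).
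\end{equation}
\end{Definition}

On a Lie algebra, \eqref{eq:cocycle} is the usual 2-cocycle identity for trivial coefficients. So every continuous 2-cocycle on $\fg$ or $\hg$ pulls back to a cocycle on $\fL$. We fix a cocycle $\psi$ on $\fL$ for the rest of this section.

\subsection{Locality of cocycles}

\begin{Lemma}\label{lem:local}
Let $\alpha\in\fL$ and $\beta\in\Omega^{n-2}_c(M)$. If $X_\alpha$ vanishes near $\supp(\beta)$, then $\psi(\alpha,\beta)=0$.
\end{Lemma}

\begin{proof}
Let $W\supseteq\supp(\beta)$ be an open set on which $X_\alpha=0$. By Corollary~\ref{cor:perfect}, $\beta$ is a sum of brackets $[\gamma,\delta]$ with $\gamma,\delta\in\Omega^{n-2}_c(W)$. Since $[\alpha,\gamma]=[\alpha,\delta]=0$, equation \eqref{eq:cocycle} gives
$\psi(\alpha,[\gamma,\delta])=\psi([\alpha,\gamma],\delta)+\psi(\gamma,[\alpha,\delta])=0$.
\end{proof}

For an open set $U\subseteq M$ and $X\in\fX_{\ex}(U,\mu)$, we define a linear map
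\[
D_X\colon\Omega^{n-2}_c(U)\to V,\qquad D_X\beta:=\psi(\alpha,\beta),
\]
where $\alpha\in\fL$ is any form with $X_\alpha=X$ near $\supp(\beta)$. Such a form is obtained by cutting off a potential of $X$, and the choice does not matter by Lemma~\ref{lem:local}. The value $D_X\beta$ is linear in $X$, and it does not change if we restrict $X$ to a smaller neighbourhood of $\supp(\beta)$. Since Lie derivatives do not increase supports, \eqref{eq:cocycle} becomes
\begin{equation}\label{eq:D}
D_{[X,Y]}=D_XL_Y-D_YL_X\qquad\text{for }X,Y\in\fX_{\ex}(U,\mu).
\end{equation}
If $\chi\in C^\infty_c(U)$ equals $1$ near a compact set $K\subseteq U$, then $D_{X_\alpha}\beta=\psi(\chi\alpha,\beta)$ for all $\alpha\in\Omega^{n-2}(U)$ and all $\beta$ supported in $K$. Hence $D_{X_\alpha}\beta$ is separately continuous in $\alpha\in\Omega^{n-2}(U)$ and $\beta\in\Omega^{n-2}_c(U)$.

\subsection{The local primitive}

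We look for a linear map $\eta_U$ with $D_X=\eta_UL_X$ for all $X$. Equation~\eqref{eq:key} dictates what it must be.

\begin{Proposition}\label{prop:local}
Let $U$ be a unimodular chart. Then the continuous linear map
\[
\eta_U:=\Big(D_E-\sum_i\lambda_iD_{\partial_i}x_i\Big)A^{-1}\colon\ \Omega^{n-2}_c(U)\to V
\]
satisfies $D_X=\eta_UL_X$ for all $X\in\fX_{\ex}(U,\mu)$.
\end{Proposition}

\begin{proof}
Put $C_X:=D_X-\eta_UL_X$ and $C_i:=C_{\partial_i}$. By \eqref{eq:D} and $L_{[X,Y]}=L_XL_Y-L_YL_X$, we have
\begin{equation}\label{eq:C}
C_{[X,Y]}=C_XL_Y-C_YL_X .
\end{equation}
By \eqref{eq:key} and the definition of $\eta_U$, we also have $C_E-\sum_i\lambda_iC_ix_i=\eta_UA-\eta_UA=0$. We show in three steps that $C$ vanishes.

\textbf{Step 1: the fields $\partial_j$ and $E$.}
Since $[\partial_j,\partial_i]=0$, equation \eqref{eq:C} gives $C_jL_i=C_iL_j$. Now apply \eqref{eq:C} to $[\partial_j,E]=\lambda_j\partial_j$, and substitute \eqref{eq:key} and $C_E=\sum_i\lambda_iC_ix_i$:
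\begin{align*}
\lambda_jC_j=C_jL_E-C_EL_j
&=C_jA+\sum_i\lambda_i\,(C_jL_ix_i-C_ix_iL_j)\\
&=C_jA+\sum_i\lambda_i\,C_i(L_jx_i-x_iL_j)=C_jA+\lambda_jC_j .
\end{align*}
As $A$ is invertible, $C_j=0$ for all $j$. It follows that $C_E=0$.

\textbf{Step 2: shears.}
By a \emph{shear} we mean a field $X=x^a\partial_i$, where $x^a$ is a monomial with $a_i=0$. Shears are divergence-free and polynomial, hence exact. We prove $C_X=0$ by induction on the degree $|a|$. The case $|a|=0$ is Step 1, so let $|a|\geq1$.

Each $[X,\partial_j]$ is a multiple of a shear of lower degree, so \eqref{eq:C} gives $C_XL_j=0$ for all $j$. By \eqref{eq:key}, this implies $C_XL_E=C_XA$. Next, $[E,X]=\kappa X$ with $\kappa=\lambda\cdot(a-e_i)$. Since $C_E=0$, equation \eqref{eq:C} gives $\kappa C_X=-C_XL_E$, that is,
\[
C_X(A+\kappa)=0 .
\]
The bundle endomorphism $A+\kappa$ multiplies $\mu_{kl}$ by $\lambda\cdot m$, where $m=a-e_i-e_k-e_l$. We have $m_i\leq-1$. If all entries of $m$ were equal, their sum would thus be at most $-n\leq-3$, whereas it is $|a|-3\geq-2$. So $A+\kappa$ is invertible by \eqref{eq:nonres}, and $C_X=0$.

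\textbf{Step 3: all fields.}
Every monomial form $\alpha=x^a\mu_{kl}$ can be written as $\iota_Y\iota_Z\mu$, with the two shears
\[
Y=x^{a-a_ke_k}\,\partial_k,\qquad Z=x_k^{a_k}\,\partial_l .
\]
Then $X_\alpha=[Y,Z]$ by \eqref{eq:cartan}, so $C_{X_\alpha}=0$ by \eqref{eq:C} and Step 2. For fixed $\beta\in\Omega^{n-2}_c(U)$, the continuous linear map
\[
\Omega^{n-2}(U)\to V,\qquad\alpha\mapsto C_{X_\alpha}\beta=D_{X_\alpha}\beta-\eta_U(L_{X_\alpha}\beta)
\]
therefore vanishes on all forms with polynomial coefficients. Polynomials are dense in $C^\infty(U)$ for every open $U\subseteq\R^n$, by the Weierstrass theorem \cite[Chapter 15]{Treves}. So this map is zero.
\end{proof}

\subsection{The global primitive}

\begin{Theorem}\label{thm:closed}
There is a unique continuous linear map $\eta\colon\fL\to V$ such that
\begin{equation}\label{eq:primitive}
\psi(\alpha,\beta)=\eta([\alpha,\beta])\qquad\text{for all }\alpha,\beta\in\fL,
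\end{equation}
and this map vanishes on $\fB$. In particular, the continuous cohomology $H^2(\hg,V)$ is zero for every locally convex space $V$ with the trivial action.
\end{Theorem}

\begin{proof}
Uniqueness follows from Corollary~\ref{cor:perfect}. For existence, take $\zeta_r$ and $T_r$ from Proposition~\ref{prop:decomp}, write $Z_r:=X_{\zeta_r}$, and define
\[
\eta(\beta):=\sum_r\psi(\zeta_r,T_r\beta).
\]
If $\beta$ has compact support, this reads $\eta(\beta)=\sum_rD_{Z_r}T_r\beta$. We use the latter formula as the definition when $\fL=\Omega^{n-2}_c(M)$. In both cases the sum is finite, so $\eta$ is continuous.

Suppose that $\beta$ has compact support in a unimodular chart $U$. Then so has each $T_r\beta$, and Proposition~\ref{prop:local} together with \eqref{eq:decomp} gives
\[
\eta(\beta)=\sum_r\eta_U(L_{Z_r}T_r\beta)=\eta_U(\beta).
\]
So $\eta$ agrees with $\eta_U$ on $\Omega^{n-2}_c(U)$. For such $\beta$ and any $\alpha\in\fL$, it follows that
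\[
\psi(\alpha,\beta)=D_{X_\alpha}\beta=\eta_U(L_{X_\alpha}\beta)=\eta([\alpha,\beta]).
\]
A partition of unity extends \eqref{eq:primitive} to all $\beta\in\Omega^{n-2}_c(M)$, and continuity extends it to all $\beta\in\fL$.

Finally, \eqref{eq:sym} and \eqref{eq:primitive} give $\eta(d\,s(\alpha,\beta))=\psi(\alpha,\beta)+\psi(\beta,\alpha)=0$. By Lemma~\ref{lem:squares}, $\eta\circ d$ vanishes on $\Omega^{n-3}_c(M)$. In the case of arbitrary supports, it then vanishes on $\Omega^{n-3}(M)$ by density. So $\eta$ vanishes on $\fB$, and it descends to a continuous linear map on $\hg$.
\end{proof}

\section{The universal central extension}\label{sec:universal}

A \emph{central extension} of $\fg$ is a continuous surjective homomorphism $\pi\colon\fe\to\fg$ of locally convex Lie algebras whose kernel is central. It is \emph{linearly split} if $\pi$ has a continuous linear section. In that case $\fe\cong\fg\times\ker\pi$ as a topological vector space, so $\pi$ is an open map.

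As in the algebraic theory \cite[\S1]{vdK}, we use the fact that the bracket of $\fe$ factors through $\fg\times\fg$. Since Theorem~\ref{thm:closed} allows arbitrary coefficients, we can apply it with $V=\fe$.

\begin{Theorem}\label{thm:universal}
Let $M$ be a manifold of dimension $n\geq3$ with a volume form $\mu$, and let $q\colon\hg\to\fg$ be either of the extensions \eqref{eq:ext} and \eqref{eq:extc}. For every central extension $\pi\colon\fe\to\fg$ with $\pi$ open, there is a unique continuous Lie algebra homomorphism $F\colon\hg\to\fe$ such that $\pi F=q$.

In particular, both extensions are universal for linearly split central extensions by arbitrary locally convex spaces.
\end{Theorem}

\begin{proof}
Since $\ker\pi$ is central, the formula $\omega(\pi u,\pi v):=[u,v]$ defines a skew-symmetric bilinear map $\omega\colon\fg\times\fg\to\fe$. It is continuous because $\pi\times\pi$ is an open continuous surjection, hence a quotient map. By the Jacobi identity in $\fe$, the map $\psi(\alpha,\beta):=\omega(X_\alpha,X_\beta)$ is a cocycle on $\fL$ with values in the locally convex space $\fe$. Theorem~\ref{thm:closed} provides a continuous linear map $F\colon\hg\to\fe$ with
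\begin{equation}\label{eq:F}
F([\xi,\xi'])=\omega(q\xi,q\xi')\qquad\text{for all }\xi,\xi'\in\hg .
\end{equation}
Applying $\pi$, we see that $\pi F$ and $q$ agree on brackets. Since $\hg$ is perfect, $\pi F=q$. The right-hand side of \eqref{eq:F} is therefore $[F\xi,F\xi']$, so $F$ is a homomorphism. Conversely, every homomorphism $F$ with $\pi F=q$ satisfies \eqref{eq:F}, and this determines $F$ because $\hg$ is perfect.
\end{proof}

We end with the cohomological form of Roger's conjecture. A prime denotes the continuous dual.

\begin{Corollary}
There is a linear isomorphism $H^2(\fX_{\ex}(M,\mu),\R)\cong H^{n-2}_{\dR}(M)'$.
\end{Corollary}

\begin{proof}
Let $\fg=\fX_{\ex}(M,\mu)$. Every $\eta\in\hg{}'$ defines a continuous 2-cocycle $(X,Y)\mapsto\eta(\oline{\iota_X\iota_Y\mu})$ on $\fg$. By Theorem~\ref{thm:closed}, every continuous 2-cocycle arises from exactly one $\eta$. The coboundaries correspond to the functionals $\eta=\ell\circ q$ with $\ell\in\fg'$.

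The space $\fg\cong d\Omega^{n-2}(M)$ is closed in $\Omega^{n-1}(M)$, for the same reason that $\fB$ is closed in $\fL$. So $q$ is a continuous surjection of Fr\'echet spaces, and hence open. The coboundaries thus correspond exactly to the $\eta$ that vanish on $\ker q=H^{n-2}_{\dR}(M)$. The result follows because the restriction map $\hg{}'\to H^{n-2}_{\dR}(M)'$ is surjective, by the Hahn--Banach theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andersen}
E.~Anders\'en, \emph{Volume-preserving automorphisms of $\mathbb{C}^n$}, Complex Variables Theory Appl. 14 (1990), 223--235.

\bibitem{Cartan}
\'E.~Cartan, \emph{Les groupes de transformations continus, infinis, simples}, Ann. Sci. \'Ecole Norm. Sup. 26 (1909), 93--161.

\bibitem{FHJV}
A.~Fotiadis, S.~Haller, B.~Janssens and C.~Vizman, \emph{The Lie algebra of contact vector fields is centrally closed}, arXiv:2612.34590.

\bibitem{Fuks}
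D.~B.~Fuks, \emph{Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, New York, 1986.

\bibitem{GHV}
W.~Greub, S.~Halperin and R.~Vanstone, \emph{Connections, Curvature, and Cohomology, Vol.~I}, Academic Press, New York, 1972.

\bibitem{Ismagilov}
R.~S.~Ismagilov, \emph{On the group of volume-preserving diffeomorphisms}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 831--867.

\bibitem{JN}
B.~Janssens and M.~Niestijl, \emph{Generalized positive energy representations of the group of compactly supported diffeomorphisms}, arXiv:2404.06110.

\bibitem{JRV}
B.~Janssens, L.~Ryvkin and C.~Vizman, \emph{Universal central extension of the Lie algebra of exact divergence-free vector fields}, arXiv:2409.05182.

\bibitem{JV}
B.~Janssens and C.~Vizman, \emph{Universal central extension of the Lie algebra of Hamiltonian vector fields}, Int. Math. Res. Not. 2016, no.~16, 4996--5047.

\bibitem{KK}
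S.~Kaliman and F.~Kutzschebauch, \emph{On algebraic volume density property}, arXiv:1201.4769.

\bibitem{vdK}
W.~van der Kallen, \emph{Infinitesimally Central Extensions of Chevalley Groups}, Lecture Notes in Math. 356, Springer, 1973.

\bibitem{Lich}
A.~Lichnerowicz, \emph{Alg\`ebre de Lie des automorphismes infinit\'esimaux d'une structure unimodulaire}, Ann. Inst. Fourier 24 (1974), 219--266.

\bibitem{Neeb}
K.-H.~Neeb, \emph{Universal central extensions of Lie groups}, Acta Appl. Math. 73 (2002), 175--219.

\bibitem{Omori}
H.~Omori, \emph{Infinite Dimensional Lie Transformation Groups}, Lecture Notes in Math. 427, Springer, 1974.

\bibitem{Ostrand}
P.~A.~Ostrand, \emph{Covering dimension in general spaces}, General Topology and Appl. 1 (1971), 209--221.

\bibitem{Roger}
C.~Roger, \emph{Extensions centrales d'alg\`ebres et de groupes de Lie de dimension infinie, alg\`ebre de Virasoro et g\'en\'eralisations}, Rep. Math. Phys. 35 (1995), 225--266.

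\bibitem{Treves}
F.~Tr\`eves, \emph{Topological Vector Spaces, Distributions and Kernels}, Academic Press, New York, 1967.

\end{thebibliography}

\end{document}
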